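\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathcal{C}_h}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nn}{\mathcal{N}_n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A sharp MBP for a linear BDF2 scheme]
{A sharp maximum bound principle without step-ratio restrictions for a linear
BDF2 scheme for the Allen--Cahn equation with a general mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the linear variable-step BDF2 scheme of Hou, Ju and Qiao for the
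Allen--Cahn equation with a general, possibly degenerate, mobility. Its maximum
bound principle (MBP) is known for step ratios below $1+\sqrt2$, under a
step-size bound that tends to zero as the ratios approach this value. We remove
the ratio restriction entirely. The constant $1/2$ known for uniform steps is
valid on every time grid, and it cannot be increased. With a large enough
mesh-dependent stabilizing parameter, the unchanged scheme preserves the MBP for
all step sizes. Both results come from a scalar criterion on the time grid, which
is also necessary within the class of mobilities with a given upper bound. For
general mobilities and arbitrary step ratios, we further prove $L^\infty$ and
$H^1$ error estimates and, under stronger conditions of the same order,
dissipation of the original discrete energy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Allen--Cahn equation
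\begin{equation}\label{prob}
\phi_t=-M(\phi)\mu,\qquad \mu=-\eps^2\Delta\phi+F'(\phi)
\qquad\text{in }\Omega\times(0,T],
\end{equation}
on a cube $\Omega\subset\mathbb R^d$, with $\phi(\cdot,0)=\phi_0$ and homogeneous
Neumann or periodic boundary conditions. Here $\eps>0$,
$F(\phi)=\frac14(1-\phi^2)^2$, and the mobility $M\ge0$ may vanish, as
$M(\phi)=1-\phi^2$ does. Solutions dissipate the energy
$\int_\Omega(\frac{\eps^2}2|\nabla\phi|^2+F(\phi))\,dx$ at the rate
$\int_\Omega M(\phi)\mu^2\,dx$. They also obey the maximum bound principle (MBP):
$|\phi_0|\le1$ implies $|\phi|\le1$. A scheme that violates this bound may
produce a negative mobility.

Stabilized first-order schemes preserve the MBP for all step sizes
\cite{TY16,STY16}; see \cite{DE26} for a recent first-order finite element
method. At higher order, unconditional results have been obtained with matrix
exponentials \cite{DJLQ21,CJLL23} or with a cut-off \cite{LYZ20,DLZ26}. For the
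second-order backward differentiation formula (BDF2) with variable steps
$\tau_n$, Liao, Tang and Zhou \cite{LTZ20} proved the MBP of the fully implicit
scheme with constant mobility. They used kernel recombination, a technique going
back to \cite{LX16}, and needed $\gamma_n=\tau_n/\tau_{n-1}<1+\sqrt2$. Hou, Ju
and Qiao \cite{HJQ23} then constructed a linear BDF2 scheme for a general
mobility $0\le M\le L$, with mesh size $h$ and stabilizing parameter
$S\ge\max_{[-1,1]}(MF')'$. Their main theorem \cite[Theorem 3.1]{HJQ23}, stated
for $d=2$, gives the MBP if $\tau_1$ is suitably bounded and, for some
$\gamma_*\in[1,1+\sqrt2)$ and all $n\ge2$,
\begin{equation}\label{old}
\gamma_n\le\gamma_*,\qquad
\tau_n\le\frac{\mathcal G(\gamma_*)}{S+4L\eps^2/h^2},\qquad
\mathcal G(\gamma)=\frac{(1+2\gamma-\gamma^2)^2}{4\gamma^2(1+\gamma)}.
\end{equation}
The factor $\mathcal G$ falls from $1/2$ at $\gamma=1$ to $1/48$ at $\gamma=2$,
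and it vanishes at $1+\sqrt2$. They left open the $H^1$ error estimate and the
energy stability of the scheme for a variable mobility.

Subsequent work has changed the scheme. Zhang, Fu, Lan and Xie \cite{ZFLX25}
combined kernel recombination with a scalar auxiliary variable for constant
mobility. A second, mesh-dependent stabilizing term gives an unconditional MBP
for Crank--Nicolson schemes \cite{HJQ24,HLJ25}, and also for a BDF2 scheme whose
step ratios remain constrained \cite{HZZ25}. The scheme of \cite{HLJ25}
dissipates the original energy for mobilities bounded away from zero. Fu, Hou,
Qiao and Zhang \cite{FHQZ25} treated degenerate mobilities with a dynamically
stabilized Crank--Nicolson scheme, whose energy is bounded by the initial energy
up to a perturbation. To our knowledge, all MBP theorems for variable-step BDF2
schemes without a cut-off restrict the step ratios.

We show that no such restriction is needed for the scheme of \cite{HJQ23}, which
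we leave unchanged. Put
\[
\kappa=\sup_{|\rho|<1}M(\rho)|\rho|(1+|\rho|),\qquad
K=\kappa+\frac{2dL\eps^2}{h^2},
\]
and let $S\ge\kappa$, which is implied by the assumption on $S$ in \cite{HJQ23}.
Our main result, Theorem \ref{thmMBP}, gives the MBP for arbitrary step ratios and
an arbitrary first step if
\begin{equation}\label{new}
\text{(a)}\quad \tau_n\le\frac1{2K}\ \text{ for all }n\ge2,
\qquad\text{or}\qquad
\text{(b)}\quad S\ge\kappa+2K.
\end{equation}
Condition (a) follows from \eqref{old} and does not involve $S$. Condition (b)
does not involve the time grid. Each is a special case of one criterion, the
nonnegativity of a scalar recurrence. For $S\ge2L$, this criterion (with
$\kappa=2L$) is necessary and sufficient for the MBP to hold for all mobilities
$0\le M\le L$ (Theorem \ref{thmSharp}). It follows that the constant $1/2$ in (a)
is optimal, and that the factor $2$ in (b) cannot be lowered below
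$(1+\sqrt5)/2$. We also prove an $H^1$ error estimate and an energy dissipation
law for general mobilities, again with arbitrary step ratios
(Theorems \ref{thmErr} and \ref{thmEn}).

The proofs build on several earlier ideas. The threshold $1/2$ for monotonicity
of constant-step BDF2, and its derivation from a forward Euler condition and a
suitable starting step, appear in Hundsdorfer, Ruuth and Spiteri \cite{HRS03}.
Li and Liao \cite{LL22} wrote BDF2 in terms of difference quotients to prove its
stability for ordinary differential equations on arbitrary grids. The bound
$\|\Phi^n-\eta\Phi^{n-1}\|_\infty\le1-\eta$, with a constant $\eta$, is the core of
\cite{LTZ20,HJQ23}. We replace $\eta$ by the step-dependent decay factor of the
scheme applied to $y'=-Ky$, and we estimate this factor on all grids.

Section 2 describes the scheme. The MBP and its optimality are proved in
Section 3, and the error estimates and the energy law in Section 4. Section 5
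evaluates the conditions for a benchmark problem, and Section 6 lists what
remains open.

\section{The linear BDF2 scheme on an arbitrary time grid}

\subsection{The BDF2 formula in terms of difference quotients}

Let $0=t_0<\dots<t_N=T$, $\tau_n=t_n-t_{n-1}$, $\tau=\max_n\tau_n$ and
$D_\tau v^n=(v^n-v^{n-1})/\tau_n$. For $n\ge2$ set
\[
\theta_n=\frac{\tau_n}{\tau_{n-1}+\tau_n}\in(0,1),\qquad
c_n=\theta_n\frac{\tau_n}{\tau_{n-1}}.
\]
The BDF2 approximation of the derivative at $t_n$ is
\begin{equation}\label{bdf}
F_2^nv=(1+\theta_n)D_\tau v^n-\theta_nD_\tau v^{n-1}
=\frac{(1+\theta_n)v^n-(1+\theta_n+c_n)v^{n-1}+c_nv^{n-2}}{\tau_n}.
\end{equation}

\subsection{The spatial discretization}

Divide $\Omega$ into cubic cells of side $h$, at least three in each direction,
and let $\Ch$ be the space of real functions on the cell centers. Products and
inequalities in $\Ch$ are pointwise. Let $\Delta_h$ be the $(2d+1)$-point
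Laplacian with reflected or periodic ghost values. We write
\[
\la U,V\ra=h^d\sum_iU_iV_i,\qquad \|U\|_h^2=\la U,U\ra,\qquad
\|U\|_\infty=\max_i|U_i|.
\]
With the sum taken over unordered pairs of neighboring cells,
\begin{equation}\label{inv}
\|\nabla_hU\|_h^2:=h^{d-2}\sum_{i\sim l}(U_i-U_l)^2=-\la\Delta_hU,U\ra
\le\frac{4d}{h^2}\|U\|_h^2 .
\end{equation}
The norm of $\Delta_h$ is at most $4d/h^2$ in both $\|\cdot\|_h$ and
$\|\cdot\|_\infty$. The discrete energy is
$E_h(U)=\frac{\eps^2}2\|\nabla_hU\|_h^2+\la F(U),1\ra$.

\begin{lemma}\label{lemFE}
Let $L>0$, let $m\in\Ch$ satisfy $0\le m\le L$, and put $R=I+\nu m\Delta_h$ with
$\nu=h^2/(2dL)$. Then the matrix $R$ has nonnegative entries, and
\[
\|RU\|_\infty\le\|U\|_\infty,\qquad \|\nabla_hRU\|_h\le\|\nabla_hU\|_h
\qquad\forall\,U\in\Ch .
\]
\end{lemma}

\begin{proof}
The off-diagonal entries are nonnegative, the diagonal entries are at least
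$1-2d\nu L/h^2=0$, and each row sums to one. This proves the first two claims. By
\eqref{inv} and $m^2\le Lm$,
\[
\|\nabla_hRU\|_h^2\le\|\nabla_hU\|_h^2
-\Big(2\nu-\frac{4dL\nu^2}{h^2}\Big)\la m\Delta_hU,\Delta_hU\ra
=\|\nabla_hU\|_h^2.\qedhere
\]
\end{proof}

\subsection{The scheme and its reformulation}

Let $f=MF'$. Given $\Phi^0\in\Ch$, the scheme of \cite{HJQ23} consists of the
predictor and corrector
\begin{subequations}\label{scheme}
\begin{align}
\frac{\Phi^{*,n}-\Phi^{n-1}}{\tau_n}-\eps^2M(\Phi^{n-1})\Delta_h\Phi^{*,n}
+f(\Phi^{n-1})+S(\Phi^{*,n}-\Phi^{n-1})&=0,\quad n\ge1,\label{pred}\\
F_2^n\Phi-\eps^2M(\Phi^{*,n})\Delta_h\Phi^n+f(\Phi^{*,n})
+S(\Phi^n-\Phi^{*,n})&=0,\quad n\ge2,\label{corr}
\end{align}
\end{subequations}
together with $\Phi^1=\Phi^{*,1}$. From now on $L$ and $\kappa$ are any positive
constants such that
\begin{equation}\label{ass}
0\le M\le L\ \text{ on }[-1,1],\qquad
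\kappa_0:=\sup_{|\rho|<1}M(\rho)|\rho|(1+|\rho|)\le\kappa\le\min\{S,2L\}.
\end{equation}
Note that $\kappa_0\le 2L$ always holds. We set
\[
K=\kappa+\frac{2dL\eps^2}{h^2},\qquad \sigma=S-\kappa\ge0,\qquad
\psi(\rho)=\kappa\rho-f(\rho).
\]
For any $\kappa\ge0$, the factorization
$\kappa\mp\psi(\rho)=(1\mp\rho)\big(\kappa\mp M(\rho)\rho(1\pm\rho)\big)$ shows that
$\kappa\ge\kappa_0$ is equivalent to
\begin{equation}\label{psi}
|\psi(\rho)|\le\kappa\qquad\forall\,\rho\in[-1,1].
\end{equation}
If $S\ge\max_{[-1,1]}f'$, as in \cite{HJQ23}, then $S\rho-f(\rho)$ is monotone from
$-S$ to $S$, and so $S\ge\kappa_0$. Thus \eqref{ass} covers the setting of that
paper.

For a linear operator $A$ and sequences $v^n$, $v^{*,n}$, define
\begin{align*}
\B_1^n(v;A)&=(\tau_n^{-1}+\sigma)(v^{*,n}-v^{n-1})-Av^{*,n},\\
\B_2^n(v;A)&=F_2^nv+\sigma(v^n-v^{*,n})-Av^n .
\end{align*}
With $A[U]=\eps^2M(U)\Delta_h-\kappa I$, the scheme \eqref{scheme} reads
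\begin{equation}\label{reform}
\B_1^n(\Phi;A[\Phi^{n-1}])=\psi(\Phi^{n-1}),\qquad
\B_2^n(\Phi;A[\Phi^{*,n}])=\psi(\Phi^{*,n}).
\end{equation}
If $\|U\|_\infty\le1$ and $R$ is the matrix of Lemma \ref{lemFE} with $m=M(U)$,
then
\begin{equation}\label{AK}
A[U]+KI=(K-\kappa)R .
\end{equation}

\section{The discrete maximum bound principle}

\subsection{A scalar criterion on the time grid}

Let
\[
z_n=K\tau_n,\qquad u_n=\sigma\tau_n,\qquad p_n=\frac{1+u_n}{1+u_n+z_n}.
\]
Define the \emph{test sequence} by $y^0=1$, $y^1=p_1$ and
\begin{equation}\label{test}
a_ny^n=b_ny^{n-1}-c_ny^{n-2},\qquad 2\le n\le N,
\end{equation}
where
\[
a_n=1+\theta_n+u_n+z_n,\qquad b_n=1+\theta_n+c_n+u_np_n .
\]
With $y^{*,n}=p_ny^{n-1}$, it solves $\B_1^n(y;-K)=\B_2^n(y;-K)=0$. We call the time
grid \emph{admissible} if $y^n\ge0$ for all $n\le N$. By \eqref{test}, a first zero
of the sequence is followed by a negative term. On an admissible grid we
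therefore have $y^n>0$ for $n<N$, and we may define
\[
q_n=y^n/y^{n-1},\qquad 1\le n\le N.
\]
Then $q_1=p_1$, $q_n>0$ for $n<N$, and
\begin{equation}\label{ricc}
a_nq_n=b_n-c_n/q_{n-1}\ge0,\qquad 2\le n\le N.
\end{equation}
The next lemma is the step that removes the ratio restriction.

\begin{lemma}\label{lemAdm}
Under either condition in \eqref{new}, the time grid is admissible.
\end{lemma}

\begin{proof}
As long as $y^n>0$, define $w_n$ by $D_\tau y^n=-Kw_ny^n$, that is,
$y^{n-1}=(1+z_nw_n)y^n$. We have $y^1>0$ and $w_1=1/(1+u_1)\le1$.

Fix $n\ge2$ and drop the index $n$ from $\theta,z,u,p$. Suppose that $y^{n-1}>0$ and
$w_{n-1}\le w$. Since $c_nz_{n-1}=\theta z$, the recurrence \eqref{test} gives
\[
a_ny^n=(1+\theta+up-\theta zw_{n-1})\,y^{n-1}\ge(1+\theta+up-\theta zw)\,y^{n-1}.
\]
Hence $y^n>0$ and $w_n\le W$ for every $W\ge1$ such that
$(1+zW)(1+\theta+up-\theta zw)\ge a_n$. Subtract $a_n$, use $1-p=z/(1+u+z)$, and
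divide by $z$. The requirement becomes
\begin{equation}\label{key}
W-1+\theta\,(W-w-zwW)+u\,\frac{W(1+u)-1}{1+u+z}\ge0 .
\end{equation}
The last term is nonnegative.

In case (a) we have $z_n\le\frac12$ for $n\ge2$, and we prove $w_n\le1+2z_n$ by
induction. Take $W=1+2z$. For $n=2$ take $w=1$; then
\[
W-1+\theta(W-w-zwW)=2z+\theta z(1-2z)\ge0 .
\]
For $n\ge3$ take $w=1+2z_{n-1}$. Since $\theta=z/(z_{n-1}+z)$ and $w,W\le2$,
\[
W-1+\theta(W-w-zwW)=2z+\frac{z\,(2z-2z_{n-1}-zwW)}{z_{n-1}+z}
=\frac{z^2\,(4-wW)}{z_{n-1}+z}\ge0 .
\]

In case (b) we have $u\ge2z$, and we prove $w_n\le\frac54$ by induction. For
$w=W=\frac54$, the last term of \eqref{key} equals $u(1+5u)/(4(1+u+z))$, which
increases with $u$. As $\theta<1$, the left-hand side of \eqref{key} is at least
\[
\frac14-\frac{25z}{16}+\frac{z(1+10z)}{2(1+3z)}
=\frac{4-5z+5z^2}{16(1+3z)}>0.\qedhere
\]
\end{proof}

\subsection{A comparison lemma and the main theorem}

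We state the comparison argument for a general cone, because it will also give
the error estimates. Let $\Pc$ be a convex cone containing $0$ in a real vector
space, and write $v\succeq v'$ if $v-v'\in\Pc$. Call a linear operator $A$
\emph{$K$-positive} if
\begin{enumerate}
\item[(P1)] $v\succeq0$ implies $Av+Kv\succeq0$;
\item[(P2)] for every $\lambda>0$, $\lambda v-Av\succeq0$ implies $v\succeq0$.
\end{enumerate}

\begin{lemma}\label{lemCmp}
Let $A$ be $K$-positive and let $v^{n-1}\succeq0$.
\begin{enumerate}
\item[(i)] On any time grid, $\B_1^n(v;A)\succeq0$ implies
$v^{*,n}\succeq p_nv^{n-1}\succeq0$.
\item[(ii)] Let the grid be admissible and $n\ge2$. If
$v^{n-1}\succeq q_{n-1}v^{n-2}$, $v^{*,n}\succeq p_nv^{n-1}$ and
$\B_2^n(v;A)\succeq0$, then $v^n\succeq q_nv^{n-1}\succeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda>0$ and $\lambda v-\tau_nAv\succeq b\succeq0$. Then $v\succeq0$ by
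(P2), and (P1) gives
\begin{equation}\label{basic}
(\lambda+z_n)v=(\lambda v-\tau_nAv)+\tau_n(Av+Kv)\succeq b .
\end{equation}
Part (i) is the case $\lambda=1+u_n$, $b=(1+u_n)v^{n-1}$. In part (ii),
\eqref{bdf} and \eqref{ricc} give
\begin{align*}
(1+\theta_n+u_n)v^n-\tau_nAv^n
&\succeq(1+\theta_n+c_n)v^{n-1}-c_nv^{n-2}+u_nv^{*,n}\\
&\succeq(b_n-c_n/q_{n-1})v^{n-1}=a_nq_nv^{n-1}\succeq0 .
\end{align*}
Now apply \eqref{basic} with $\lambda=1+\theta_n+u_n$, so that $\lambda+z_n=a_n$.
\end{proof}

\begin{theorem}\label{thmMBP}
Assume \eqref{ass} and $\|\Phi^0\|_\infty\le1$. Let the time grid be admissible.
This holds, whatever the step ratios and the first step, if
\[
\tau_n\le\frac{1}{2(\kappa+2dL\eps^2/h^2)}\quad\text{for }2\le n\le N,
\qquad\text{or if}\qquad S\ge3\kappa+\frac{4dL\eps^2}{h^2}.
\]
Then the scheme \eqref{scheme} is uniquely solvable, and for $1\le n\le N$
\[
\|\Phi^{*,n}\|_\infty\le1,\qquad
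\|\Phi^n\|_\infty\le1-y^n\big(1-\|\Phi^0\|_\infty\big)\le1 .
\]
\end{theorem}

\begin{proof}
The two conditions are those of \eqref{new}, so they imply admissibility by
Lemma \ref{lemAdm}.

Let $\Pc$ be the cone of nonnegative grid functions, and let $\|U\|_\infty\le1$.
Then $A[U]$ satisfies (P1) by \eqref{AK} and Lemma \ref{lemFE}. If
$\lambda v-A[U]v\ge0$ and $v$ is minimal in cell $i$, then $(\Delta_hv)_i\ge0$, whence
$(\lambda+\kappa)v_i\ge0$. This proves (P2). Applying (P2) to $\pm v$ shows that
$\lambda I-A[U]$ is invertible.

Put $v_\pm^n=1\pm\Phi^n$ and $v_\pm^{*,n}=1\pm\Phi^{*,n}$. Since $A[U]1=-\kappa$,
\eqref{reform} becomes
\[
\B_1^n(v_\pm;A[\Phi^{n-1}])=\kappa\pm\psi(\Phi^{n-1}),\qquad
\B_2^n(v_\pm;A[\Phi^{*,n}])=\kappa\pm\psi(\Phi^{*,n}).
\]
We prove $v_\pm^n\ge q_nv_\pm^{n-1}\ge0$ by induction, for both signs together. At
step $n$ we know that $\|\Phi^{n-1}\|_\infty\le1$. So $\Phi^{*,n}$ is uniquely
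defined, and \eqref{psi} and Lemma \ref{lemCmp}(i) give
$v_\pm^{*,n}\ge p_nv_\pm^{n-1}\ge0$. In particular $\|\Phi^{*,n}\|_\infty\le1$. For
$n=1$ this is the claim, because $q_1=p_1$. For $n\ge2$ it shows that $\Phi^n$ is
uniquely defined, and the claim follows from \eqref{psi} and
Lemma \ref{lemCmp}(ii). Finally,
$v_\pm^n\ge q_n\cdots q_1v_\pm^0=y^nv_\pm^0$, which gives the stated bound.
\end{proof}

\begin{remark}
The proof uses only $0\le M\le L$ and \eqref{psi}, so $M$ need not be continuous.
With a suitable $\kappa$, it applies to any $C^2$ potential with
$F'(-1)\le0\le F'(1)$. After rescaling its invariant interval, this includes the
Flory--Huggins potential.
\end{remark}

\begin{remark}
The ratio restriction can also be removed for the fully implicit scheme
$F_2^n\Phi=\eps^2\Delta_h\Phi^n-F'(\Phi^n)$ of \cite{LTZ20}, started by backward
Euler. Take $L=1$, $\kappa=2$, $\sigma=0$, and assume \eqref{new}(a). The induction
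hypothesis above and \eqref{ricc} give
\[
\|(1+\theta_n+c_n)\Phi^{n-1}-c_n\Phi^{n-2}\|_\infty\le1+\theta_n .
\]
Since $\rho F'(\rho)>0$ for $|\rho|>1$, the equation in a cell where $|\Phi^n|$ is
maximal shows that every solution has $\|\Phi^n\|_\infty\le1$. Then
$|\psi(\Phi^n)|\le\kappa$, and Lemma \ref{lemCmp}(ii), in which $v^{*,n}$ now plays no
role, continues the induction. The first step is treated in the same way with
Lemma \ref{lemCmp}(i).
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{thmSharp}
Fix $\eps$, $h$, $L>0$ and $S\ge2L$, and let $\kappa=2L$. For any time grid the
following are equivalent.
\begin{enumerate}
\item[(i)] The grid is admissible.
\item[(ii)] For every smooth mobility with $0\le M\le L$ on $[-1,1]$ and every
$\Phi^0$ with $\|\Phi^0\|_\infty\le1$, the scheme \eqref{scheme} satisfies
$\|\Phi^n\|_\infty\le1$ for all $n\le N$.
\end{enumerate}
\end{theorem}

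\begin{proof}
Theorem \ref{thmMBP} shows that (i) implies (ii). Suppose that (ii) holds and (i)
fails. Let $n\ge2$ be the first index with $y^n<0$. Then $y^{n-1}\ge0$, and $y^k>0$
for $k\le n-2$. For $0<\delta<1$ take
\[
M_\delta(\rho)=L\,\frac{1-\rho^2}{1-\rho^2+\delta^2}.
\]
Let $\Phi^0=1-\delta$ in one cell that does not touch the boundary, and $\Phi^0=1$
elsewhere. By (ii), all $\Phi^k$ take values in $[-1,1]$. So do all $\Phi^{*,k}$, by
Lemma \ref{lemCmp}(i).

Because $M_\delta(1)=f(1)=0$, both $\Phi^{*,k}$ and $\Phi^k$ remain equal to $1$
outside the chosen cell. Write their values in that cell as $1-\delta\xi^{*,k}$ and
$1-\delta\xi^k$. Then $\xi^0=1$, $\xi^1=\xi^{*,1}$ and
$0\le\xi^k,\xi^{*,k}\le2/\delta$. On $[0,2/\delta]$ define
\[
\lambda_\delta(\xi)=\frac{2d\eps^2}{h^2}M_\delta(1-\delta\xi),\qquad
\kappa_\delta(\xi)=(1-\delta\xi)(2-\delta\xi)M_\delta(1-\delta\xi).
\]
The scheme reduces to
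\begin{align}
\big[1+\tau_k(S+\lambda_\delta(\xi^{k-1}))\big]\xi^{*,k}
&=\big[1+\tau_k(S-\kappa_\delta(\xi^{k-1}))\big]\xi^{k-1},\label{xi1}\\
\big[1+\theta_k+\tau_k(S+\lambda_\delta(\xi^{*,k}))\big]\xi^k
&=(1+\theta_k+c_k)\xi^{k-1}-c_k\xi^{k-2}\notag\\
&\qquad+\tau_k\big(S-\kappa_\delta(\xi^{*,k})\big)\xi^{*,k}.\label{xi2}
\end{align}
The functions $\lambda_\delta\ge0$ and $\kappa_\delta$ are bounded uniformly in $\delta$.
Moreover, as $\delta\to0$,
\[
M_\delta(1-\delta\xi)=L\,\frac{\xi(2-\delta\xi)}{\xi(2-\delta\xi)+\delta}\to L
\]
uniformly on compact subsets of $(0,\infty)$. On such sets, therefore,
$S+\lambda_\delta\to\sigma+K$ and $S-\kappa_\delta\to\sigma$.

Induction on $k$ now gives $\xi^{*,k}\to p_ky^{k-1}>0$ and $\xi^k\to y^k$ for
$1\le k\le n-1$. We also have $\xi^{*,n}\to p_ny^{n-1}$; when $y^{n-1}=0$, this follows
from the boundedness of the coefficients in \eqref{xi1}. So the right-hand side of
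\eqref{xi2} with $k=n$ tends to $a_ny^n<0$. Hence $\xi^n<0$ for small $\delta$, a
contradiction.
\end{proof}

These mobilities also satisfy the assumption of \cite{HJQ23} on $S$. Indeed, with
$m=M_\delta/L\in[0,1]$,
\[
(M_\delta F')'=2L\rho^2m(1-m)+LmF''\le2L(1-m)+2Lm\le S .
\]

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thmSharp}, the MBP fails for some mobility and some
initial value in each of the following cases.
\begin{enumerate}
\item[(i)] $S=2L$, the grid is uniform with $K\tau>1/2$, and $N$ is large enough.
\item[(ii)] $S<\kappa+\frac{1+\sqrt5}2K$, and the grid consists of two suitably
chosen steps.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Here $\sigma=0$ and $\theta_n=c_n=\frac12$. Suppose that the grid is admissible
for every $N$, so that all $q_n$ are positive. By \eqref{ricc},
\[
(3+2K\tau)q_n=4-1/q_{n-1}\le4q_{n-1}.
\]
The inequality gives $q_n\to0$, while the equality gives $q_{n-1}>\frac14$. This is
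a contradiction.

(ii) As $\tau_1\to0$ with $\tau_2$ fixed,
\[
a_2y^2/y^1=1+\theta_2+u_2p_2-\frac{\theta_2z_2}{1+u_1}\to2+u_2p_2-z_2 .
\]
As $\tau_2\to\infty$, the quotient $(u_2p_2-z_2)/\tau_2$ tends to
$\sigma^2/(\sigma+K)-K$, which is negative for $\sigma<\frac{1+\sqrt5}2K$. Thus $y^2<0$
if we first take $\tau_2$ large and then $\tau_1$ small.
\end{proof}

\section{Error analysis and energy dissipation}

\subsection{$L^\infty$ and $H^1$ error estimates for a general mobility}

We treat the two norms
\[
\|U\|_{(0)}=\|U\|_\infty,\qquad \|U\|_{(1)}=\|U\|_\infty+\|\nabla_hU\|_h
\]
together. For $j\in\{0,1\}$, assume that the solution of \eqref{prob} satisfies
$|\phi|\le1$ and that
\begin{equation}\label{reg}
M\in C^{1+j}[-1,1],\qquad
\phi\in W^{3,\infty}(0,T;W^{j,\infty}(\Omega))\cap L^\infty(0,T;W^{4+j,\infty}(\Omega)),
\end{equation}
with periodic spaces in the periodic case. For $j=0$ this is the regularity used
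in \cite{HJQ23}. Let $\phi^n$ be the restriction of $\phi(t_n)$ to the cell centers.
In this subsection, $C$ depends on $\phi$, $M$, $L$, $\eps$, $\Omega$ and $T$, but not
on $h$, $S$ or the time grid. Define
\[
\T^n=\eps^2M(\phi^n)\big(\Delta_h\phi^n-\Delta\phi(t_n)\big),\qquad
\Nn(U)=\eps^2M(U)\Delta_h\phi^n+\psi(U).
\]

\begin{lemma}\label{lemTr}
Under \eqref{reg}, we have $\|\T^n\|_{(j)}\le Ch^2$, and
\[
\|\Nn(U)-\Nn(\phi^n)\|_{(j)}\le C\|U-\phi^n\|_{(j)}\qquad\text{if }\|U\|_\infty\le1 .
\]
\end{lemma}

\begin{proof}
By \eqref{reg} and compactness, $\phi(t)$ is bounded in $W^{4+j,\infty}(\Omega)$ for all
$t$, and $\phi\in C([0,T];C^3(\overline\Omega))$. Consider the error of the second
difference in the direction $x_1$. Away from the Neumann faces normal to $x_1$, it
is $O(h^2)$ if $j=0$, and $\frac{h^2}{12}\partial_1^4\phi+O(h^3)$ if $j=1$. In a cell
next to such a face, expand about the projection $x_b$ of its center onto the
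face. This gives the same expressions with the extra term
$\pm\frac h{24}\partial_1^3\phi(x_b)$.

On the face, $\partial_1\phi$ vanishes together with its tangential and time
derivatives. Differentiating \eqref{prob} in $x_1$ therefore gives
$M(\phi)\partial_1^3\phi=0$ at $x_b$. Also, the values of $M(\phi)$ at $x_b$ and at the
cell center differ by $O(h^2)$. So the extra term contributes only $O(h^3)$ to
$\T^n$. The other directions are identical. Thus $\|\T^n\|_\infty\le Ch^2$, and for
$j=1$ we have in every cell
\[
\T^n=\frac{\eps^2h^2}{12}M(\phi)\sum_{k=1}^d\partial_k^4\phi+O(h^3).
\]
The coefficient of $h^2$ is Lipschitz in $x$, so $\|\nabla_h\T^n\|_h\le Ch^2$.

The same expansions give $\Delta_h\phi^n=\Delta\phi(t_n)+O(h)$, and hence
$\|\Delta_h\phi^n\|_{(j)}\le C$. Both norms are submultiplicative. It therefore
suffices to show $\|\chi(U)-\chi(\phi^n)\|_{(j)}\le C\|U-\phi^n\|_{(j)}$ for
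$\chi\in\{M,\psi\}$. This is clear for $j=0$. For $j=1$, write
\[
\chi(U_i)-\chi(U_l)=(U_i-U_l)\int_0^1\chi'\big(U_l+s(U_i-U_l)\big)\,ds
\]
and subtract the same identity for $\phi^n$. We obtain
\[
\|\nabla_h(\chi(U)-\chi(\phi^n))\|_h\le\max|\chi'|\,\|\nabla_h(U-\phi^n)\|_h
+\max|\chi''|\,\|U-\phi^n\|_\infty\|\nabla_h\phi^n\|_h.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmErr}
Assume \eqref{ass} and \eqref{reg}, and let $\Phi^0=\phi^0$. On every admissible time
grid, in particular under either condition in \eqref{new},
\[
\max_{n\le N}\|\Phi^n-\phi^n\|_{(j)}\le C\big((1+\sigma)^2\tau^2+h^2\big).
\]
\end{theorem}

\begin{proof}
Put $e^n=\Phi^n-\phi^n$ and $e^{*,n}=\Phi^{*,n}-\phi^n$. By \eqref{prob},
$\Nn(\phi^n)=\phi_t(t_n)+\kappa\phi^n+\T^n$. Together with \eqref{reform}, this gives
\[
\B_1^n(e;A[\Phi^{n-1}])=g^{*,n},\qquad \B_2^n(e;A[\Phi^{*,n}])=g^n,
\]
where
\begin{align*}
g^{*,n}&=\Nn(\Phi^{n-1})-\Nn(\phi^n)+\T^n+\phi_t(t_n)-D_\tau\phi^n
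-\sigma(\phi^n-\phi^{n-1}),\\
g^n&=\Nn(\Phi^{*,n})-\Nn(\phi^n)+\T^n+\phi_t(t_n)-F_2^n\phi .
\end{align*}
In terms of divided differences,
$\phi_t(t_n)-F_2^n\phi=\tau_n(\tau_{n-1}+\tau_n)\,\phi[t_{n-2},t_{n-1},t_n,t_n]$. This is
$O(\tau^2)$ in $\|\cdot\|_{(j)}$ for any step ratio. Theorem \ref{thmMBP} allows us to
apply Lemma \ref{lemTr}, so
\begin{equation}\label{res}
\begin{aligned}
\|g^{*,n}\|_{(j)}&\le C\big(\|e^{n-1}\|_{(j)}+(1+\sigma)\tau+h^2\big),\\
\|g^n\|_{(j)}&\le C\big(\|e^{*,n}\|_{(j)}+\tau^2+h^2\big).
\end{aligned}
\end{equation}

Define real sequences by $Y^0=0$, $Y^1=Y^{*,1}$ and
\begin{equation}\label{maj}
\B_1^n(Y;0)=\|g^{*,n}\|_{(j)},\qquad \B_2^n(Y;0)=\|g^n\|_{(j)} .
\end{equation}
We compare them with the errors in the cone
$\Pc=\{(V,Y)\in\Ch\times\mathbb R:\|V\|_{(j)}\le Y\}$. Let $\|U\|_\infty\le1$. By
\eqref{AK} and Lemma \ref{lemFE},
\[
\|A[U]V+KV\|_{(j)}\le K\|V\|_{(j)},
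\]
so the operator $(V,Y)\mapsto(A[U]V,0)$ satisfies (P1). It also satisfies (P2),
because $\|\lambda V-A[U]V\|_{(j)}\le\lambda Y$ implies
$(\lambda+K)\|V\|_{(j)}\le\lambda Y+K\|V\|_{(j)}$. For the pair $(e,Y)$ and these
operators, $\B_1^n$ and $\B_2^n$ take values of the form $(g,\|g\|_{(j)})\in\Pc$.
Lemma \ref{lemCmp} and induction give
\begin{equation}\label{eY}
\|e^n\|_{(j)}\le Y^n,\qquad \|e^{*,n}\|_{(j)}\le Y^{*,n}.
\end{equation}

It remains to bound $Y^n$. The equations \eqref{maj} read
\begin{align*}
Y^{*,n}&=Y^{n-1}+\frac{\tau_n}{1+u_n}\|g^{*,n}\|_{(j)},\\
(1+\theta_n+u_n)D_\tau Y^n&=\theta_nD_\tau Y^{n-1}+\|g^n\|_{(j)}
+\frac{u_n}{1+u_n}\|g^{*,n}\|_{(j)} .
\end{align*}
In particular $Y^n$ is nondecreasing. Let $\omega=(1+\sigma)^2\tau^2+h^2$. We have
$\theta_n/(1+\theta_n+u_n)\le\frac12$ and $u_n/(1+u_n)\le\min\{1,\sigma\tau\}$. Hence
\eqref{res} and \eqref{eY} yield
\[
\tau D_\tau Y^1\le C\omega,\qquad
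D_\tau Y^n\le\tfrac12D_\tau Y^{n-1}+C(Y^{n-1}+\omega)\quad(n\ge2).
\]
Iterating, we get $D_\tau Y^n\le2^{1-n}D_\tau Y^1+2C(Y^{n-1}+\omega)$. Therefore
\[
Y^n=\sum_{k=1}^n\tau_kD_\tau Y^k\le2\tau D_\tau Y^1+2C\sum_{k=2}^n\tau_k(Y^{k-1}+\omega).
\]
The discrete Gronwall lemma gives $Y^n\le C\omega$, and \eqref{eY} finishes the
proof.
\end{proof}

\begin{remark}
For fixed $S$, Theorem \ref{thmErr} gives the error $O(\tau^2+h^2)$ under
\eqref{new}(a). The $H^1$ estimate uses one more spatial derivative than the
constant-mobility estimate of \cite{HJQ23}, but it does not need the assumption
$\tau_1\le C\tau^{4/3}$ made there. Under \eqref{new}(b), $S$ is at least of order
$h^{-2}$, and for $S$ of this order the bound is $O(\tau^2h^{-4}+h^2)$. The second
stabilizing term in \cite{HJQ24,FHQZ25} has a consistency error of the same order
$\tau^2h^{-4}$. Thus the unconditional MBP has a cost in accuracy.
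Corollary \ref{cor}(ii) shows that the growth of $S$ cannot be avoided for general
mobilities.
\end{remark}

\subsection{Dissipation of the original energy for a general mobility}

The usual energy argument tests \eqref{corr} with
$(\Phi^n-\Phi^{n-1})/M(\Phi^{*,n})$. This weight changes with $n$ and may be infinite.
We show instead that the increment stays close to a positive multiple of the
steepest descent direction. Let $M$ be Lipschitz on $[-1,1]$ with constant $L_1$,
and set
\[
H=2+\frac{4d\eps^2}{h^2},\qquad K_1=(L+L_1)H,\qquad
\mu^n=-\eps^2\Delta_h\Phi^n+F'(\Phi^n).
\]

\begin{theorem}\label{thmEn}
Assume \eqref{ass} and $\|\Phi^0\|_\infty\le1$. Suppose that either
$\tau\le1/(10K_1)$ or $S\ge30K_1$. Then, for arbitrary step ratios and $1\le n\le N$,
we have $\|\Phi^n\|_\infty\le1$ and
\[
E_h(\Phi^n)-E_h(\Phi^{n-1})\le
-\frac{\tau_n}{4(2+S\tau_n)}\big\la M(\Phi^{n-1})\mu^{n-1},\mu^{n-1}\big\ra\le0 .
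\]
\end{theorem}

\begin{proof}
Since $K\le K_1$, Theorem \ref{thmMBP} applies, and all $\Phi^n$ and $\Phi^{*,n}$ take
values in $[-1,1]$. On grid functions with values in $[-1,1]$, the map
$\mu(U,V)=-\eps^2\Delta_hV+F'(U)$ satisfies
\begin{equation}\label{mu}
\|\mu(U,V)\|_\infty\le H,\qquad
\|\mu(U,V)-\mu(\tilde U,\tilde V)\|_h\le H\max\{\|U-\tilde U\|_h,\|V-\tilde V\|_h\}.
\end{equation}
Let $s_n=S\tau_n$ and define
\[
\alpha_1=\frac1{1+s_1},\qquad
\alpha_n=\frac{\theta_n\alpha_{n-1}+\frac{s_n}{1+s_n}+1}{1+\theta_n+s_n}\quad(n\ge2).
\]
By induction, $1/(2+s_n)\le\alpha_n\le\min\{1,3/(1+s_n)\}$. So the effective steps
$k_n=\alpha_n\tau_n$ and $k_n^*=\tau_n/(1+s_n)$ satisfy
\[
k_n,\ k_n^*\le\min\{\tau_n,3/S\}\le k:=1/(10K_1).
\]
Put $\zeta=kLH$ and $\zeta_1=kL_1H$, so that $\zeta+\zeta_1=\frac1{10}$. Introduce the
seminorms $|V|_n=\la M(\Phi^n)V,V\ra^{1/2}$. Along with the energy inequality, we
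prove by induction that there exist $P^n\in\Ch$, $n\ge1$, with
\begin{equation}\label{ind}
D_\tau\Phi^n=-\alpha_nM(\Phi^n)P^n,\qquad \|P^n\|_\infty\le\tfrac32H,\qquad
|P^n-\mu^n|_n\le|\mu^n|_n .
\end{equation}
Fix $n\ge1$, and if $n\ge2$ assume \eqref{ind} at level $n-1$. Write
\[
m=M(\Phi^{n-1}),\quad G=|\mu^{n-1}|_{n-1},\quad
\mu_a=\mu(\Phi^{n-1},\Phi^{*,n}),\quad \mu_b=\mu(\Phi^{*,n},\Phi^n).
\]

\emph{Step 1: pointwise bounds.} The predictor \eqref{pred} states that
$\Phi^{*,n}-\Phi^{n-1}=-k_n^*m\mu_a$. Hence $M(\Phi^{*,n})=r^*m$, where we put $r^*=1$
in cells with $m=0$, and pointwise
\begin{equation}\label{rs}
|r^*-1|\le kL_1|\mu_a|\le\tfrac1{10}.
\end{equation}
For $n\ge2$, the corrector \eqref{corr} becomes
\[
(1+\theta_n+s_n)D_\tau\Phi^n
=-m\Big(\theta_n\alpha_{n-1}P^{n-1}+\frac{s_n}{1+s_n}\mu_a+r^*\mu_b\Big).
\]
By the definition of $\alpha_n$, this means that
\begin{equation}\label{Q}
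\Phi^n-\Phi^{n-1}=-k_nmQ,\qquad Q=\beta_0P^{n-1}+\beta_1\mu_a+\beta_2r^*\mu_b,
\end{equation}
with numbers $\beta_i\ge0$ such that $\beta_0+\beta_1+\beta_2=1$ and $\beta_0\le\frac12$.
For $n=1$, \eqref{Q} holds with $Q=\mu_a$ and $\beta_0=\beta_2=0$. In both cases
\[
\|Q\|_\infty\le\big(\tfrac12\cdot\tfrac32+\tfrac12\cdot\tfrac{11}{10}\big)H
=\tfrac{13}{10}H .
\]
As before, $M(\Phi^n)=rm$, with $r=1$ where $m=0$, and pointwise
\begin{equation}\label{r}
|r-1|\le kL_1|Q|\le\tfrac{13}{100}.
\end{equation}
Define $P^n=Q/r$. The first two parts of \eqref{ind} follow, since
$\frac{130}{87}<\frac32$.

\emph{Step 2: weighted bounds.} Let $X=\max\{|Q|_{n-1},|\mu_a|_{n-1}\}$. Both
$\|\Phi^{*,n}-\Phi^{n-1}\|_h$ and $\|\Phi^n-\Phi^{n-1}\|_h$ are at most $k\sqrt L\,X$.
Also $|V|_{n-1}\le\sqrt L\,\|V\|_h$. By \eqref{mu}, each of $\mu_a$, $\mu_b$ and $\mu^n$
is therefore within $\zeta X$ of $\mu^{n-1}$ in $|\cdot|_{n-1}$. By \eqref{mu},
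\eqref{rs} and \eqref{r}, we have pointwise
\[
|(r^*-1)\mu_b|\le\zeta_1|\mu_a|,\qquad |(r-1)\mu^n|\le\zeta_1|Q| .
\]
Consequently
\begin{equation}\label{close}
|V-\mu^{n-1}|_{n-1}\le X/10\qquad\text{for }V\in\{\mu_a,\ r^*\mu_b,\ r\mu^n\}.
\end{equation}
By \eqref{Q} and the induction hypothesis,
\[
|Q-\mu^{n-1}|_{n-1}\le\beta_0G+(1-\beta_0)X/10 .
\]
These two bounds give $X\le\frac32G+X/10$, and so $X/10\le G$. As $\beta_0\le\frac12$,
both $Q$ and $\mu_a$ are then within $G/2+X/20$ of $\mu^{n-1}$. Hence
$X\le\frac32G+X/20$, and we obtain
\begin{equation}\label{XQ}
X\le\tfrac{30}{19}G,\qquad |Q-\mu^{n-1}|_{n-1}\le\tfrac{11}{19}G,\qquad
|r\mu^n-\mu^{n-1}|_{n-1}\le\tfrac3{19}G .
\end{equation}
In particular $|Q-r\mu^n|_{n-1}\le\frac{14}{19}G\le\frac78|r\mu^n|_{n-1}$. Using
$0.87\le r\le1.13$, we find
\[
|P^n-\mu^n|_n^2=\Big\la\frac mr,(Q-r\mu^n)^2\Big\ra
\le\frac{100}{87}\cdot\frac{49}{64}\,|r\mu^n|_{n-1}^2
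\le\frac{113}{87}\cdot\frac{49}{64}\,|\mu^n|_n^2 .
\]
The last constant is $5537/5568<1$, which completes \eqref{ind}.

\emph{Step 3: the energy.} On the segment from $\Phi^{n-1}$ to $\Phi^n$, the Hessian of
$E_h$ with respect to $\la\cdot,\cdot\ra$ is bounded by $H$. By Taylor's formula,
\eqref{Q} and \eqref{XQ},
\begin{align*}
E_h(\Phi^n)-E_h(\Phi^{n-1})
&\le-k_n\la m\mu^{n-1},Q\ra+\tfrac12HLk_n^2|Q|_{n-1}^2\\
&\le-k_n\Big(\frac8{19}-\frac1{20}\Big(\frac{30}{19}\Big)^2\Big)G^2
=-\frac{107}{361}k_nG^2\le-\frac14k_nG^2 .
\end{align*}
Since $k_n\ge\tau_n/(2+S\tau_n)$, the theorem follows.
\end{proof}

\section{Numerical values of the step-size conditions}

We evaluate \eqref{old} and \eqref{new} for the grain coarsening problem of
\cite[Section 5]{HJQ23}. The values below come from the formulas, not from
simulations. In that problem $d=2$, $M(\phi)=1-\phi^2$, $\eps=0.01$ and $h=1/128$,
and we take $L=1$ and $S=2$. The supremum $\kappa_0$ is attained at
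$\rho=(1+\sqrt{17})/8$, and we may choose $\kappa=0.62$. Then $K=7.1736$.
Table \ref{tab} lists the resulting step sizes. Condition \eqref{new}(b) shows in
addition that $S=15$ guarantees the MBP on every time grid.

\begin{table}[ht]\small
\caption{Bounds on $\tau_n$, $n\ge2$, that guarantee the MBP.}\label{tab}
\begin{tabular}{|l|ccccc|}\hline
Largest step ratio & $1$ & $1.5$ & $2$ & $2.4$ & $\ge1+\sqrt2$\\ \hline
Condition \eqref{old} & 5.85e-2 & 1.59e-2 & 2.44e-3 & 2.39e-6 & no result\\
Condition \eqref{new}(a) & 6.97e-2 & 6.97e-2 & 6.97e-2 & 6.97e-2 & 6.97e-2\\ \hline
\end{tabular}
\end{table}

\section{Concluding remarks}

The MBP of the linear BDF2 scheme \eqref{scheme} requires no bound on the step
ratios. Over the class of mobilities $0\le M\le L$, and for $S\ge2L$, it is
equivalent to the nonnegativity of the scalar sequence \eqref{test}. The same
criterion gives $L^\infty$ and $H^1$ error estimates, and under stronger conditions
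the original energy decreases even for degenerate mobilities.

Some constants remain to be determined. The best factor in \eqref{new}(b) lies
between $(1+\sqrt5)/2$ and $2$, and we have not optimized the constants in
Theorem \ref{thmEn}. Theorem \ref{thmSharp} concerns a class of mobilities, so a
particular one, such as $M\equiv1$ or $M=1-\phi^2$, may allow larger steps.

\end{document}
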